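\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}
\title{Graph links and double affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra we use the double affine Hecke algebra to define a $q,t$-invariant of all graph links in $S^3$, and we prove that it specializes at $t=q$ to the Reshetikhin-Turaev invariant. For iterated torus knots and links this proves a conjecture of Cherednik and of Cherednik and Danilenko in all types.

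We then show that the reduced invariant of any graph knot is a Laurent polynomial. Finally, for $t=q^k$ with $k>0$, we show that the invariants extend to all knots as series of finite type invariants if and only if $k=1$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The \emph{double affine Hecke algebra} (DAHA) of a simple Lie algebra $\g$ depends on parameters $q$ and $t$. It acts on polynomial functions on a maximal torus, and a central extension of $\SL_2(\Z)$ acts on it by automorphisms. Following Aganagic and Shakirov \cite{AS15}, Cherednik \cite{Che13} combined these structures to attach a polynomial in $q$ and $t$ to a torus knot colored by a dominant weight. We extend this construction to all graph links, identify its value at $t=q$ for every $\g$, and give an obstruction to extending it to arbitrary knots.

\subsection{Cables and graph links}
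Cherednik conjectured that his polynomials become Reshetikhin-Turaev invariants at $t=q$, and he proved this in type $A$. Samuelson \cite{Sam} extended the construction for $\mathfrak{sl}_2$ to iterated torus knots and proved that it specializes to the colored Jones polynomials. Cherednik and Danilenko defined polynomials for all $\g$, first for iterated torus knots \cite{CD16} and then for iterated torus links \cite{CD17}, and they extended the conjecture to these. Morton and Samuelson \cite{MS17} proved it for $\mathfrak{gl}_n$ and iterated torus knots, and according to \cite{CD17} their method also covers links in type $A$. Outside type $A$ we know only of computed examples and of comparisons with the Kauffman polynomial for torus knots (see \cite{Che13, Ste10}).

A \emph{graph link} is a link in $S^3$ such that every JSJ piece of the exterior of each non-split part is Seifert fibered. These are the links of simplicial volume zero \cite{Som81}. They include all iterated torus links, and the graph knots are the knots obtained from the unknot by cabling and connected sum. Write $P_\lambda$ for the Macdonald polynomial and $V_\lambda$ for the irreducible module attached to a dominant weight $\lambda$. Our main result is the following (see Theorems \ref{thm_inv} and \ref{thm_spec} and Corollary \ref{cor_cd}).

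\begin{theorem}\label{thm_A}
For every simple Lie algebra $\g$ there is an isotopy invariant $Z$ of oriented graph links colored by symmetric polynomials, depending on $q$ and $t$, such that
\[
Z(L)(P_{\lambda_1},\dots,P_{\lambda_n})\big|_{t=q}=\RT(L)(V_{\lambda_1},\dots,V_{\lambda_n})
\]
for all graph links $L$ and all dominant weights $\lambda_j$. On iterated torus links, $Z$ gives the polynomials of Cherednik and Danilenko, up to framing and normalization. In particular, their specialization conjecture holds for all $\g$.
\end{theorem}

Macdonald polynomials have denominators, so at first $Z$ is only a rational function. Polynomiality was proved for torus knots in \cite{Che16} and for iterated torus knots and links in \cite{CD16, CD17}. These results do not cover, for example, a cable of a connected sum. Let $J_\lambda(K)$ be $Z(K)(P_\lambda)$ divided by its value on the unknot. We prove the following, together with a version for links (see Theorem \ref{thm_poly}).

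\begin{theorem}\label{thm_B}
For every graph knot $K$ and every $\lambda$, the invariant $J_\lambda(K)$ is a Laurent polynomial with integer coefficients in fixed roots of $q$ and $t$.
\end{theorem}

\subsection{Arbitrary knots}
Samuelson \cite{Sam} asks whether a similar construction gives two-variable invariants of all knots. At $t=q$, Theorem \ref{thm_A} provides an extension to all knots whose Taylor coefficients at $q=1$ are of finite type. We show that this happens for no other positive power of $q$ (see Theorem \ref{thm_ft}). When $\g$ has two root lengths there are two parameters $t_\alpha=q_\alpha^{k_\alpha}$.

\begin{theorem}\label{thm_C}
Fix real numbers $k_\alpha>0$ and put $q=e^h$. The Taylor coefficients in $h$ of all the $J_\lambda$ extend to finite type invariants of all knots if and only if every $k_\alpha$ equals $1$.
\end{theorem}

This theorem does not exclude extensions of other kinds, such as ones coming from link homology. We prove nothing about the conjecture of \cite{CD16} that relates the type $A$ polynomials of algebraic knots to Khovanov-Rozansky homology.

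Several of our ideas have earlier sources. The interpretation of the evaluation pairing by the genus one splitting of $S^3$ appears in \cite{Sam}. The dictionary between symmetries of the DAHA and of splice diagrams appears in \cite{CD17}, where invariance is checked for iterated torus links. That paper also suggests proving the specialization conjecture with shift operators and the Rosso-Jones formula \cite{RJ93}; we use a uniqueness argument instead. Theorem \ref{thm_B} develops Cherednik's method \cite{Che16}, which rests on the radical of the evaluation pairing. The first evidence for Theorem \ref{thm_C} that we know is in \cite{MMSS14}, where two coefficients of the type $A$ superpolynomial are checked on the $(3,4)$ torus knot not to be of order three.

The paper is organized as follows. Section \ref{sec_back} collects the facts we use about the DAHA and about quantum invariants. We construct $Z$ in Section \ref{sec_inv} and specialize it in Section \ref{sec_spec}. Theorems \ref{thm_B} and \ref{thm_C} are proved in Sections \ref{sec_poly} and \ref{sec_ft}, and we end with an example.

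\section{Background}\label{sec_back}
In this section we fix conventions and reduce what we need from the DAHA to a short list of identities.

\subsection{The double affine Hecke algebra}
Let $W$, $P$, $P_+$, $Q$, $Q^\vee$ be the Weyl group, weight lattice, dominant weights, root lattice and coroot lattice of $\g$. Short roots have $(\alpha,\alpha)=2$. Put $\nu_\alpha=(\alpha,\alpha)/2$, so that $\alpha^\vee=\alpha/\nu_\alpha$, and choose $m$ with $m(P,P)\subset\Z$. There is one parameter $t_\alpha$ for each root length, and we write
\[
q_\alpha=q^{\nu_\alpha},\qquad t_\alpha=q_\alpha^{k_\alpha},\qquad \rho_k=\tfrac12\sum_{\alpha>0}k_\alpha\alpha .
\]
The specialization $t=q$ means that all $k_\alpha=1$. Let $\R=\Z[q^{\pm1/2m},t_\alpha^{\pm1/2}]$, let $\F$ be its fraction field, and put
\[
\Lambda_\R=\R[X_\mu:\mu\in P]^W,\qquad \Lambda=\F\otimes_\R\Lambda_\R .
\]
The word \emph{homogeneous} refers to the grading of $\Lambda$ by $P/Q$. We evaluate by $X_\mu(q^y)=q^{(\mu,y)}$, and we set $x_\lambda=q^{-\lambda-\rho_k}$ and $\epsilon(f)=f(x_0)$. The involution $\iota$ of $\Lambda$ sends $X_\mu$ to $X_{-\mu}$. The involution $f\mapsto\bar f$ inverts the parameters and fixes each $X_\mu$. We call a binomial $1-q^a\prod t_\alpha^{b_\alpha}$ \emph{special} if its exponents are nonnegative integers and some $b_\alpha$ is nonzero.

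The following facts are in \cite[Ch.~3]{Che05}; see also the summary in \cite[Sec.~1]{Che16}.

\begin{itemize}
\item[(H1)] The DAHA $\HH$ is an $\R$-algebra generated by elements $X_\mu,Y_\mu$ and the generators $T_i$ of the finite Hecke algebra. It acts on $\R[X_\mu]$. Elements commuting with all $T_i$ preserve $\Lambda_\R$, and these include $f(X)$ and $f(Y)$ for $f\in\Lambda_\R$.

\item[(H2)] The Macdonald polynomials $P_\lambda$, $\lambda\in P_+$, form a basis of $\Lambda$. They are homogeneous with leading term $X_\lambda$, and
\[
f(Y)P_\lambda=f(x_\lambda)P_\lambda,\qquad \iota P_\lambda=P_{-w_0\lambda},\qquad \bar P_\lambda=P_\lambda .
\]
The coefficients of $P_\lambda$ and of $P^\circ_\lambda=P_\lambda/\epsilon(P_\lambda)$ lie in the ring $\R'$ obtained from $\R$ by inverting the special binomials. At $t=q$, $P_\lambda$ is the character of $V_\lambda$.

\item[(H3)] There are automorphisms $\tau_\pm$ of $\HH$ which fix the $T_i$ and generate an action of the braid group $B_3$. They map to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ in $\SL_2(\Z)$, and $\tau_+$ fixes the $X_\mu$. The element $\sigma=\tau_+\tau_-^{-1}\tau_+$ satisfies $\sigma(X_\mu)=Y_\mu^{-1}$ and $\sigma^2(f(X))=(\iota f)(X)$ for $f\in\Lambda$. The automorphism $\tau_-$ is conjugation by an operator whose restriction to $\Lambda$ is
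\[
\Theta P_\lambda=\theta_\lambda P_\lambda,\qquad \theta_\lambda=q^{-(\lambda,\lambda)/2-(\lambda,\rho_k)} .
\]
The degrees in $X$ and $Y$ grade $\HH$ by $(P/Q)^2$, and $\tau_\pm$ act on degrees through their matrices.

\item[(H4)] The diagram automorphism $-w_0$ acts on $\HH$, commutes with $\tau_\pm$, and induces $\iota$ on $\Lambda$. There is an involution $\eta$ of $\HH$ which satisfies $\eta\tau_\pm\eta=\tau_\pm^{-1}$ and induces $f\mapsto\iota\bar f$ on $\Lambda$. There is an anti-involution $\phi$ with $\phi(X_\mu)=Y_\mu^{-1}$, $\phi(T_i)=T_i$ and $\phi\tau_\pm\phi=\tau_\mp$. The functional $\{H\}=(H\cdot1)(x_0)$ is invariant under $\phi$ and under $-w_0$.
\end{itemize}

\subsection{The pairing and the curve operators}
For $f,g\in\Lambda$ put
\[
\langle f,g\rangle=\epsilon(f(Y)g)=\{\phi((\iota f)(X))\,g(X)\}.
\]
By (H4) this pairing is symmetric and $\iota$-invariant. By (H2) we have
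\begin{equation}\label{eq_eval}
\langle f,P_\lambda^\circ\rangle=f(x_\lambda).
\end{equation}
The points $x_\lambda$ are Zariski dense in the torus whenever $q$ has infinite order. So the pairing is nondegenerate, and it remains so at $t=q$.

For coprime $r,s$, choose $\gamma\in B_3$ whose matrix has first column $(r,s)$, and let $A_{r,s}(f)$ be the operator $\gamma(f(X))$ on $\Lambda$. Two choices of $\gamma$ differ on the right by powers of $\tau_+$ and $\sigma^4$. These fix $f(X)$, so the choice does not matter.

\begin{proposition}\label{prop_A}
Each $A_{r,s}:\Lambda\to\mathrm{End}(\Lambda)$ is an algebra map, and:
\begin{itemize}
\item[(A1)] $A_{1,0}(f)g=fg$ and $A_{0,1}(f)=f(Y)$;
\item[(A2)] $A_{r,s+r}(f)=\Theta A_{r,s}(f)\Theta^{-1}$;
\item[(A3)] $\langle A_{r,s}(f)g,g'\rangle=\langle g,A_{s,r}(f)g'\rangle$;
\item[(A4)] $A_{-r,-s}(f)=A_{r,s}(\iota f)=\iota A_{r,s}(f)\iota$;
\item[(A5)] $A_{r,-s}(\bar f)\bar g=\overline{A_{r,s}(f)g}$;
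\item[(A6)] if $f,g$ lie in $\Lambda_\R$, or are homogeneous, then the same holds for $A_{r,s}(f)g$ and for $\Theta^{\pm1}f=A_{1,\pm1}(f)1$.
\end{itemize}
\end{proposition}
\begin{proof}
All but (A3) restate (H1)--(H4). For (A3), note that $\phi(\gamma(f(X)))=(\phi\gamma\phi\,\sigma)(f(X))$, and that the matrix of $\phi\gamma\phi\,\sigma$ has first column $(-s,-r)$. The $\phi$-invariance of $\{\cdot\}$ therefore gives
\[
\langle g',A_{r,s}(f)g\rangle=\langle\iota g,A_{-s,-r}(f)\iota g'\rangle .
\]
By (A4) the right side is $\langle g,A_{s,r}(f)g'\rangle$.
\end{proof}

\begin{remark}\label{rmk_euclid}
By the Euclidean algorithm, the steps $(r,s)\mapsto(r,s\pm r)$ and $(r,s)\mapsto(s,r)$ lead from $(1,0)$ to every coprime pair. Hence, as long as the pairing is nondegenerate, the operators $A_{r,s}$ are determined by $A_{1,0}$, (A2) and (A3).
\end{remark}

\subsection{Reshetikhin-Turaev invariants}
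Let $\RT$ be the invariant of framed oriented links defined in \cite{RT90} by the quantum group of $\g$ with parameter $q^{-1/2}$. (The parameter $q^{1/2}$ would give the mirror image.) We identify modules with their characters and extend multilinearly, so that colors are symmetric polynomials. Unframed links are given the $0$-framing. We use the following standard properties (see \cite{RT90, RJ93} and \cite[Ch.~2--3]{BK01}), in which $\Theta$ and $\langle-,-\rangle$ are taken at $t=q$.

\begin{itemize}
\item[(Q1)] $\RT$ is multiplicative under split union. The color $1$ deletes a component, reversing a component applies $\iota$ to its color, and taking parallel copies multiplies colors.
\item[(Q2)] Adding $1$ to the framing of a component applies $\Theta$ to its color.
\item[(Q3)] The positive Hopf link colored by $f,g$ has invariant $\langle f,g\rangle$.
\item[(Q4)] A colored framed link in a solid torus has a \emph{class} $p$, a symmetric polynomial, such that inserting the solid torus along a component of any framed link has the same effect as coloring that component by $p$.
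\end{itemize}

\section{Invariants of graph links}\label{sec_inv}
In this section we define $Z$ on Seifert fibered pieces and then glue along tori. Links are oriented, and their components are labeled. The invariant $Z(L)$ will be a multilinear form on $\Lambda$ with one argument, the \emph{color}, for each component.

\subsection{Elementary links}
Let $c_1\cup c_2$ be the positive Hopf link, viewed as the two \emph{cores} of the genus one splitting of $S^3$. The $(r,s)$ \emph{curve} on the splitting torus is the simple curve homologous to $r$ longitudes plus $s$ meridians of $c_1$. It has linking number $s$ with $c_1$, $r$ with $c_2$, and $rs$ with a parallel copy on the torus. Let $S(r,s;d)$ be the union of the two cores and $d$ parallel $(r,s)$ curves.

A link is \emph{elementary} if it is obtained from some $S(r,s;d)$ by deleting and reversing components. Every link with Seifert fibered exterior is elementary \cite{BM70}, \cite[Prop.~3.3]{Bud06}. Conversely, an elementary link is either an unlink or a non-split link whose exterior is fibered by $(r,s)$ curves. This fibration is unique up to isotopy unless the link is the unknot or a Hopf link \cite[Cor.~3.4]{Bud06}.

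Color $c_1,c_2$ by $g_1,g_2$ and the curves by $f_1,\dots,f_d$, and define
\begin{equation}\label{eq_seif}
Z(S(r,s;d))=\big\langle A_{r,s}(F)g_1,\,g_2\big\rangle,\qquad F=\prod_{j=1}^d\Theta^{-rs}f_j .
\end{equation}
For other elementary links, give deleted components the color $1$ and apply $\iota$ to the colors of reversed components.

\begin{lemma}\label{lem_elem}
The form $Z(L)$ does not depend on the presentation of the elementary link $L$.
\end{lemma}
\begin{proof}
The following moves, in which deleted components may take part, do not change the link:
\begin{itemize}
\item[(i)] permute the curves;
\item[(ii)] replace $(r,s)$ by $(-r,-s)$ and reverse the curves;
\item[(iii)] exchange $c_1$ with $c_2$ and $r$ with $s$;
\item[(iv)] reverse all components;
\item[(v)] if $r=1$, exchange $c_1$ with a curve.
\end{itemize}
Moves (iii) and (iv) are realized on $S^3\subset\C^2$ by exchanging and by conjugating the coordinates. No move changes \eqref{eq_seif}. This is clear for (i), it follows from (A4) for (ii) and (iv), and it follows from (A3) for (iii). For (v) it follows from
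\begin{equation}\label{eq_par}
A_{1,s}(F)g_1=\Theta^s(F\cdot\Theta^{-s}g_1).
\end{equation}

An unknotted curve has $|r|=1$ or $|s|=1$, so the moves turn it into a core. Thus the unknot always has value $\epsilon(g)$. Similarly, every presentation of a Hopf link can be moved to $c_1\cup c_2$, and its value is $\langle g_1,g_2\rangle$ or $\langle\iota g_1,g_2\rangle$ according to the linking number. For an unlink with several components, the linking numbers force $rs=0$. We may then assume that $(r,s)=(0,1)$ and that $c_1$ is deleted, and the value is $\epsilon(g_2)\prod\epsilon(f_j)$.

For any other link, take two presentations. In each, use (v) to turn every core which is a regular fiber into a curve. An isomorphism between the two links can be taken to preserve the fibration. It then sends curves to curves and cores to cores, and it preserves the multiplicities $|r|,|s|$ and the linking number $rs$ of two fibers. After (ii)--(iv) we may assume that the pairs $(r,s)$ agree and that the orientation of the fibers is preserved. A remaining core has nonzero linking number with a fiber, and this determines its orientation. So the presentations now differ by (i).
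\end{proof}

\begin{lemma}\label{lem_rep}
Let $L$ be elementary and let $U\subset L$ be a sublink which is an unlink. There is a unique linear map $Z^U:\Lambda^{\otimes(L\setminus U)}\to\Lambda^{\otimes U}$ such that $Z(L)$ is obtained by pairing the value of $Z^U$ with the colors of $U$. It is defined over $\R'$, and it sends a tensor product of homogeneous elements to a tensor which is homogeneous in each factor.
\end{lemma}
\begin{proof}
Uniqueness follows from nondegeneracy. Reversed components only introduce $\iota$, and $U=\varnothing$ is trivial. If $U$ has one component, move it to $c_2$; then $Z^U=A_{r,s}(F)g_1$. If $U$ has several components, we may assume that $(r,s)=(0,1)$, $c_1\not\subset U$, and that $c_2$ has been exchanged for a curve. For $g_1=P^\circ_\mu$, formula \eqref{eq_seif} then equals $\prod_jf_j(x_\mu)$. By \eqref{eq_eval},
\begin{equation}\label{eq_key}
Z^U=\Big(\prod_{j\notin U}f_j(x_\mu)\Big)\,P_\mu^\circ\otimes\dots\otimes P_\mu^\circ .
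\end{equation}
The last assertions follow from (A6) and (H2).
\end{proof}

\subsection{Splicing}
Let $K$ be an unknotted component of $L$, and let $K'$ be a component of $L'$. The \emph{splice} along $K$ and $K'$ is obtained by replacing a neighborhood of $K'$ with the exterior of $K$, which is a solid torus containing $L\setminus K$. The meridian and $0$-framed longitude of $K$ are glued to the $0$-framed longitude and meridian of $K'$, respectively. The result is a link in $S^3$. If $U\subset L$ is an unlink containing $K$, then $U\setminus K$ lies in a ball in the solid torus. Hence:
\begin{itemize}
\item[$(*)$] if also $U'\subset L'\setminus K'$ is an unlink, then $(U\setminus K)\cup U'$ is an unlink in the splice.
\end{itemize}

\begin{definition}
A \emph{splice forest} $\Gamma$ is a finite forest with directed edges and with an elementary link $L_v$ at each vertex $v$. Each edge $v\to v'$ pairs a component of $L_v$ with a component of $L_{v'}$, and no component is used twice. We require that the components of $L_v$ used by the edges leaving $v$ form an unlink $U_v$.
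\end{definition}

By $(*)$ we can splice along the edges in any order. Taking the split union over the trees of $\Gamma$ gives a link $L(\Gamma)$ in $S^3$. We define a form $Z(\Gamma)$ on the colors of its components by composing the maps $Z^{U_v}$ along the edges.

\begin{lemma}\label{lem_exist}
Every graph link $L$ has the form $L(\Gamma)$. If $K$ is an unknotted component of $L$, we can arrange that $U_v\cup K$ is an unlink, where $v$ is the vertex containing $K$.
\end{lemma}
\begin{proof}
We may assume that $L$ is non-split. Let $M_v$ be a JSJ piece of the exterior. Each component $E$ of $S^3\setminus M_v$ is a solid torus or the exterior of a nontrivial knot. Fill each boundary torus of $M_v$ along the slope which is null-homologous in the corresponding $E$. By \cite[Props.~2.2, 2.4]{Bud06}, this gives $S^3$, and the cores which replace nontrivial knot exteriors form an unlink. All the cores together form an elementary link $L_v$, and $L$ is recovered by gluing meridians to longitudes along the JSJ tree. It remains to direct the edges.

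Choose a base point off the JSJ tori, in a small neighborhood of $K$ if $K$ is given. Every torus in $S^3$ bounds a solid torus. Direct each edge away from a side which is a solid torus, and if both sides are, away from the side not containing the base point.

Consider the regions $E$ belonging to the components of $U_v$ (or of $U_v\cup K$). They are nontrivial knot exteriors, except possibly for one unknotted solid torus which contains the base point. If the exception occurs, replace it by a trefoil exterior with the same null-homologous slope, glued so that the ambient manifold is still $S^3$. This does not change $L_v$. The result just quoted now shows that these components form an unlink.
\end{proof}

\begin{lemma}\label{lem_indep}
The form $Z(\Gamma)$ depends only on $L(\Gamma)$.
\end{lemma}
\begin{proof}
We first show that $Z(\Gamma)$ does not depend on the directions of the edges. Suppose that two allowed choices differ at a single edge $e$. At both ends of $e$, use the map $Z^U$ for which $U$ includes the component used by $e$. By the uniqueness in Lemma \ref{lem_rep}, both choices amount to contracting these two outputs with $\langle-,-\rangle$, so they agree.

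For two arbitrary allowed choices, the edges at which they differ form a forest. Take a vertex $v$ of this forest which is a sink for the first choice, and reverse one of its edges in this forest. The new $U_v$ is contained in the $U_v$ of the second choice, and the unlink at the other end gets smaller. So the new directions are allowed, and we conclude by induction.

Next we give three simplifications which preserve both $L(\Gamma)$ and $Z(\Gamma)$.

(1) If $L_v$ is an unlink, replace $v$ by one vertex for each of its components. This is justified by the formula for unlinks in the proof of Lemma \ref{lem_elem}.

(2) Suppose that $L_v$ is an unknot and $v$ meets an edge. We may direct this edge away from $v$, and then $Z^{U_v}=1$. Delete $v$ and the component paired with $L_v$.

(3) Suppose that $v\to v'$ is an edge, neither $L_v$ nor $L_{v'}$ is an unlink, and they have presentations whose fibers agree on the common torus. This always holds if one of them is a Hopf link, which is $S(r,s;0)$ for every $(r,s)$. By the moves of Lemma \ref{lem_elem}, we may assume that both paired components have their standard orientations, and that the one in $L_v$ is the core $c_2$ of $S(r,s;d)$. We may also assume one of the following.
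\begin{itemize}
\item The component in $L_{v'}$ is the core $c_1$ of $S(r,s;d')$. Then the splice is presented by $S(r,s;d+d')$, and its form is the composite because $A_{r,s}(F')A_{r,s}(F)=A_{r,s}(F'F)$.
\item The component in $L_{v'}$ is a curve of $S(r',s';d')$, and $(r,s)=(1,r's')$. Then the splice is presented by $S(r',s';d+d')$, and its form is the composite by \eqref{eq_par}.
\end{itemize}
In both cases we merge $v$ and $v'$. The result is a splice forest by $(*)$.

Steps (2) and (3) remove an edge, so after finitely many steps nothing more can be done. In each tree which still has an edge, every piece is then Seifert fibered with incompressible boundary, no piece is a thickened torus, and fibers never agree across a torus. So the trees are the non-split parts of $L(\Gamma)$, and their edges are the JSJ tori (see \cite{EN85, Bud06}). Both decompositions are unique, and the links $L_v$ are recovered from them as in Lemma \ref{lem_exist}. The simplified forest is therefore determined by $L(\Gamma)$, except for the directions of the edges and for reversing both components paired by an edge. The latter does not change $Z(\Gamma)$, because the pairing is $\iota$-invariant.
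\end{proof}

\begin{theorem}\label{thm_inv}
There is a unique isotopy invariant $Z$ of graph links with the following properties.
\begin{enumerate}
\item It is given by \eqref{eq_seif} on elementary links.
\item It is multiplicative under split union.
\item If $K$ is an unknotted component of $L$ with color $g$, then $Z(L)=\langle p,g\rangle$ for some $p\in\Lambda$ depending multilinearly on the other colors. The invariant of the splice of $L$ and $L'$ along $K$ and $K'$ is $Z(L')$ with $K'$ colored by $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $Z(L(\Gamma))=Z(\Gamma)$. This is well defined by Lemmas \ref{lem_exist} and \ref{lem_indep}, and (1) and (2) are clear. For (3), choose a forest for $L$ as in the second sentence of Lemma \ref{lem_exist}. Using $Z^{U_v\cup K}$ at $v$ produces $p$. Joining this forest by an edge to any forest for $L'$ gives a forest for the splice. Uniqueness follows by induction on the number of edges.
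\end{proof}

For a graph knot we put $J_\lambda(K)=Z(K)(P_\lambda^\circ)$. A connected sum $K_1\#K_2$ is obtained by splicing two curves of $S(0,1;2)\setminus c_2$ to $K_1$ and $K_2$. So \eqref{eq_key} gives $J_\lambda(K_1\#K_2)=J_\lambda(K_1)J_\lambda(K_2)$.

\section{The specialization $t=q$}\label{sec_spec}
In this section we finish the proof of Theorem \ref{thm_A}. The construction of $Z$ takes place over $\R'$, and no special binomial vanishes at $t=q$. So the whole construction can be specialized.

\begin{theorem}\label{thm_spec}
For every graph link $L$ we have $Z(L)|_{t=q}=\RT(L)$.
\end{theorem}
\begin{proof}
Set $t=q$. In the exterior of $c_2$, take the $0$-framed core $c_1$ colored by $g$, together with the $(r,s)$ curve colored by $f$ and framed along the splitting torus. Let $A^\tp_{r,s}(f)g$ be the class of this link in the sense of (Q4). By (Q1) we have $A^\tp_{1,0}(f)g=fg$.

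A full twist of the solid torus along a meridian disc applies $\Theta$ to classes, by (Q2) and (Q4). It carries the framed $(r,s)$ curve to the framed $(r,s+r)$ curve, and it adds $1$ to the framing of $c_1$. Hence
\[
\Theta A^\tp_{r,s}(f)g=A^\tp_{r,s+r}(f)\Theta g,
\]
which is (A2). By (Q3) and (Q4), $\langle A^\tp_{r,s}(f)g,g'\rangle$ is the invariant of $S(r,s;1)$ with $c_2$ colored by $g'$ and the curve framed along the torus. Exchanging the two cores gives (A3). Remark \ref{rmk_euclid} now shows that $A^\tp_{r,s}=A_{r,s}$.

The framing along the torus is $rs$, so (Q1) and (Q2) show that $\RT$ is given by \eqref{eq_seif} on elementary links. It has property (2) of Theorem \ref{thm_inv} by (Q1), and property (3) by (Q3) and (Q4). These properties determine it on graph links.
\end{proof}

We now compare $Z$ with the earlier polynomials. For coprime pairs $(r_1,s_1),\dots,(r_\ell,s_\ell)$, put $C_i(f)=A_{r_i,s_i}(f)1$. The polynomial of \cite{CD16} is
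\[
JD(\lambda)=\epsilon\big(C_1\circ\dots\circ C_\ell(P_\lambda^\circ)\big).
\]
Its knot $K$ is obtained from the unknot by taking the $(r_i,a_i)$ cables in order, where $a_1=s_1$ and $a_i=s_i+r_{i-1}r_ia_{i-1}$. The polynomials of \cite{CD17} for links are built from the $P_\lambda$ using the maps $f\mapsto A_{r,s}(f)1$ and products. The last step is either $\epsilon$ or the pairing (possibly twisted by $\iota$), followed by a normalization.

\begin{corollary}\label{cor_cd}
We have $JD(\lambda)=\theta_\lambda^{r_\ell a_\ell}J_\lambda(K)$, and therefore
\[
JD(\lambda)\big|_{t=q}=q^{-r_\ell a_\ell(\lambda,\lambda+2\rho)/2}\,\frac{\RT(K)(V_\lambda)}{\RT(\mathrm{unknot})(V_\lambda)} .
\]
Likewise, before normalization the polynomials of \cite{CD17} are values of $Z$ times framing factors, and they specialize to Reshetikhin-Turaev invariants.
\end{corollary}
\begin{proof}
Extend $Z$ to framed links by applying $\Theta^n$ to the color of a component with framing $n$. The $(r,s)$ cable of this component, measured relative to its framing, is its $(r,s+rn)$ cable relative to the $0$-framing. Frame the cable along its torus and color it by $f$. We have $A_{r,s+rn}(f)1=\Theta^nA_{r,s}(f)1$. So by Theorem \ref{thm_inv}(3), cabling has the same effect as coloring the framed component by $A_{r,s}(f)1$. By induction, the $i$th cable of the unknot has framing $r_ia_i$, and the first formula follows.

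In the same way, \eqref{eq_par} shows that products correspond to parallel copies. Finally, $\epsilon$ and the pairing are the invariants of the unknot and the Hopf link. Now apply Theorem \ref{thm_spec}.
\end{proof}

\begin{remark}
In \cite{Sam} the framing is corrected at each cabling step by the value of $\Theta^{-rs}$ at $t=q$, rather than by $\Theta^{-rs}$ itself. This does not affect the specialization. So for $\mathfrak{sl}_2$ and iterated torus knots, Theorem \ref{thm_spec} recovers the main theorem of that paper, up to conventions for $q$ and the signs of the Kauffman bracket.
\end{remark}

\section{Polynomiality}\label{sec_poly}
In this section we prove the following result, whose one-component case is Theorem \ref{thm_B}.

\begin{theorem}\label{thm_poly}
If $L$ is a graph link and $f_2,\dots,f_n\in\Lambda_\R$, then
\[
Z(L)(P_\lambda^\circ,f_2,\dots,f_n)\in\R .
\]
\end{theorem}

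Since $\R$ is a unique factorization domain, it suffices to prove this in the localization $\OO$ at each height one prime $\p$. If $\p$ contains no special binomial, then $\R'\subset\OO$ and there is nothing to prove. So fix a prime $\p$ which contains a special binomial. Put $\Lambda_\OO=\OO\otimes_\R\Lambda_\R$ and
\[
\Lambda^\vee=\{f\in\Lambda:\ f\text{ is homogeneous and }\langle f,\Lambda_\OO\rangle\subset\OO\}.
\]
This set is stable under $\iota$. It contains the homogeneous elements of $\Lambda_\OO$, and by \eqref{eq_eval} it contains every $P_\lambda^\circ$. The main step is to show that it is stable under $\Theta^{\pm1}$.

\subsection{The twist operator}
\begin{lemma}\label{lem_even}
If $\beta\in Q$ and $\beta'\in Q^\vee$ are proportional, then $(\beta,\beta')$ is even.
\end{lemma}
\begin{proof}
Let $\nu=\max\nu_\alpha\in\{1,2,3\}$. Then $\nu Q^\vee\subset Q\subset Q^\vee$. The form $(-,-)$ is even on $Q$, and $\nu(-,-)$ is even on $Q^\vee$. Write $\beta=n\beta_0$ and $\beta'=n'\beta_0$ with $\beta_0$ primitive in $Q^\vee$. If $\nu$ divides $n$, we are done. Otherwise $n$ and $\nu$ are coprime, so $\beta_0\in Q$ and $(\beta_0,\beta_0)$ is even.
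\end{proof}

\begin{lemma}\label{lem_twist}
The operators $\Theta^{\pm1}$ preserve $\Lambda^\vee$.
\end{lemma}
\begin{proof}
Let $f=\sum_{\lambda\in I}a_\lambda P_\lambda^\circ\in\Lambda^\vee$, where $I$ is a finite subset of one coset of $Q$. We know that $\sum a_\lambda g(x_\lambda)\in\OO$ for all $g\in\Lambda_\R$, and we must show the same for $\sum a_\lambda\theta_\lambda^{\pm1}g(x_\lambda)$. We do this by interpolating $\theta_\lambda$ with a symmetric function of $x_\lambda$.

Put $q=e^h$ and $t_\alpha=e^{h\nu_\alpha k_\alpha}$, with the corresponding roots. The special binomial in $\p$ is $1-e^{h(a+l(k))}$, where $a\in\Z$ and $l$ is a nonzero integral linear form. Choose rational vectors $k',k''$ with $l(k')=1$ and with $k''$ spanning $\ker l$ (so $k''=0$ if there is one root length). For some integer $j$, a complex component $D$ of the zero set of $\p$ is parametrized by
\[
k=(-a+2\pi ij/h)k'+\xi k''.
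\]
The points with $h$ real and nonzero and $\xi$ real and irrational are Zariski dense in $D$. Fix a general such point, and consider the transversal line $k+zk'$ with $h$ constant. An element of $\F$ lies in $\OO$ exactly when its restriction to a general line of this kind is regular at $z=0$.

Write $\rho'=\rho_{k'}$ and $\rho''=\rho_{k''}$, and put $c=-a\rho'+\xi\rho''$ and $b=j\rho'$. These are real vectors. Write $|y|^2=(y,y)$ for complex vectors $y$. Along the line we have
\begin{align*}
x_\lambda(z)&=\exp\big(-h(\lambda+c+z\rho')-2\pi ib\big),\\
\theta_\lambda(z)&=e^{h|c+z\rho'|^2/2}\,\exp\big(-\tfrac h2|\lambda+c+z\rho'|^2-2\pi i(\lambda,b)\big).
\end{align*}
In the first line, $\exp$ is the exponential map of the torus, whose kernel is $2\pi iQ^\vee$.

Suppose that $x_\lambda(0)=w\,x_\mu(0)$ with $\lambda,\mu\in I$ and $w\in W$. We claim that
\begin{equation}\label{eq_claim}
\lambda+c=w(\mu+c),\qquad(\lambda-\mu,b)\in\Z .
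\end{equation}
Real parts give the first statement, and imaginary parts give $wb-b\in Q^\vee$. Since $\xi$ is irrational, the first statement forces $w\rho''=\rho''$. Put $y=w\rho'-\rho'$. Then $ay=w\mu-\lambda\in Q$ and $jy=wb-b\in Q^\vee$. Using $(y,y)=-2(y,\rho')$, we obtain
\[
(\lambda-\mu,b)=(\mu,w^{-1}b-b)+\tfrac12(ay,jy).
\]
This is an integer by Lemma \ref{lem_even}, which proves the claim.

For $\lambda\in I$, $w\in W$ and small $\zeta$, define
\[
G\Big(w\exp\big(-h(\lambda+c+\zeta)-2\pi ib\big)\Big)=\exp\big(-\tfrac h2|\lambda+c+\zeta|^2-2\pi i(\lambda,b)\big).
\]
By \eqref{eq_claim}, this is a well-defined $W$-invariant holomorphic function near the finite set $\{w\,x_\lambda(0)\}$. It has no zeros, and $\theta_\lambda(z)$ equals $G(x_\lambda(z))$ times a unit which is independent of $\lambda$.

Choose a Laurent polynomial with the same jets as $G^{\pm1}$ on this finite set, to an order exceeding the pole orders of the $a_\lambda(z)$. Averaging over $W$ gives a symmetric polynomial $\tilde G$ over $\C$ with the same jets. The sum $\sum a_\lambda\,(\tilde Gg)(x_\lambda(z))$ is regular at $z=0$ by hypothesis, because $\tilde Gg$ is a combination of orbit sums with regular coefficients. It differs from $\sum a_\lambda\,(G^{\pm1}g)(x_\lambda(z))$ by a regular function. This proves the lemma.
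\end{proof}

\subsection{The induction}
\begin{lemma}\label{lem_dual}
If $f\in\Lambda^\vee$ and $g\in\Lambda_\OO$ is homogeneous, then $A_{r,s}(f)g\in\Lambda^\vee$.
\end{lemma}
\begin{proof}
By (A6), the statement says that $\langle A_{r,s}(f)g,g'\rangle\in\OO$ for all $g,g'\in\Lambda_\OO$. It holds for $(1,0)$ because $\langle fg,g'\rangle=\langle f,g(Y)g'\rangle$. It passes from $(r,s)$ to $(s,r)$ by (A3). It passes from $(r,s)$ to $(r,s\pm r)$ by (A2), (A6) and Lemma \ref{lem_twist}. Now use Remark \ref{rmk_euclid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_poly}]
We show that $Z(\Gamma)\in\OO$ whenever one color lies in $\Lambda^\vee$ and the others are homogeneous elements of $\Lambda_\OO$. By multiplicativity we may assume that $\Gamma$ is a tree, and we induct on the number of edges.

For one vertex we use \eqref{eq_seif}. If the distinguished color is on a core, the claim follows from (A3) and (A6). If it is on a curve, then $F\in\Lambda^\vee$ by Lemma \ref{lem_twist} and the case $(1,0)$ of Lemma \ref{lem_dual}, and we apply Lemma \ref{lem_dual} again.

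Otherwise, cut an edge, leaving a tree $\Gamma_1$ at its tail and a tree $\Gamma_2$ at its head. Then $Z(\Gamma)=Z(\Gamma_2)(p,\dots)$, where $\langle p,g\rangle=Z(\Gamma_1)(\dots,g)$. The element $p$ is homogeneous by Lemma \ref{lem_rep}. If the distinguished color is in $\Gamma_1$, then $p\in\Lambda^\vee$ by induction.

If the distinguished color is in $\Gamma_2$, induction gives $p(x_\mu)=\langle p,P_\mu^\circ\rangle\in\OO$ for all $\mu\in P_+$. Since $q$ is not constant on $D$, it has infinite order modulo $\p$, so the points $x_\mu$ remain Zariski dense modulo $\p$. If $p$ had a pole at $\p$, its leading part would be a nonzero polynomial vanishing at all these points. Hence $p\in\Lambda_\OO$. In both cases the induction hypothesis for $\Gamma_2$ finishes the proof.
\end{proof}

\section{Finite type invariants}\label{sec_ft}
In this section we fix real numbers $k_\alpha>0$ and put $q=e^h$. By Theorem \ref{thm_poly}, each $J_\lambda(K)$ becomes a power series in $h$. We show that the three-strand torus knots $T(3,s)$ already obstruct an extension by finite type invariants.

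\begin{theorem}\label{thm_ft}
The following are equivalent.
\begin{enumerate}
\item All $k_\alpha$ equal $1$.
\item For every $\lambda$, each coefficient of $J_\lambda$ agrees on graph knots with a finite type invariant of knots.
\item For every fundamental weight $\omega$, each coefficient of $J_\omega$ agrees on the knots $T(3,s)$ with a finite type invariant of knots.
\end{enumerate}
\end{theorem}

\subsection{Two lemmas}
The first lemma is a case of the known polynomiality of finite type invariants on torus knots. We include a proof because we need the same polynomial for both residues of $s$.

\begin{lemma}\label{lem_ft}
If $\psi$ is a complex-valued knot invariant of finite type, then $\psi(T(3,s))$ is given by a single polynomial in $s$ for all $s$ prime to $3$.
\end{lemma}
\begin{proof}
Let $\psi$ have order at most $n$, and extend it by zero to links with several components. Evaluating on closures gives a trace on $\C[B_3]$. It vanishes on $\mathcal I^{n+1}$, where $\mathcal I$ is the kernel of $\C[B_3]\to\C[S_3]$. We work in $\C[B_3]/\mathcal I^{n+1}$.

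Let $\delta$ be the product of the two standard generators, so that $T(3,s)$ is the closure of $\delta^s$. Since $\delta^3$ is central and congruent to $1$ modulo $\mathcal I$, the element $N=\frac13\log\delta^3$ is central and nilpotent. Then $e=\delta\exp(-N)$ satisfies $e^3=1$. The two $3$-cycles are conjugate in $S_3$, so some conjugate $e'$ of $e$ is congruent to $e^{-1}$ modulo $\mathcal I$. The element $u=\frac13\sum_{j=0}^2e^{-j}(e')^{-j}$ is congruent to $1$, hence invertible, and $e^{-1}u=ue'$. So $e^{-1}$ is conjugate to $e$. It follows that $\delta^s=e^s\exp(sN)$ has the same trace as $e\exp(sN)$, and this trace is a polynomial in $s$.
\end{proof}

For the second lemma we recall the shape of the Macdonald operators (see \cite[Sec.~4.4]{Mac03} and \cite[Ch.~3]{Che05}). Let $\Delta_\mu X_{\mu'}=q^{-(\mu,\mu')}X_{\mu'}$. On $\Lambda$ we have $P_\lambda(Y)=\sum_\mu D_\mu(X)\Delta_\mu$, where $\mu$ runs over the weights of $V_\lambda$. Each $D_\mu$ is a rational function which expands as a power series in the $X_{-\alpha}$ for simple roots $\alpha$. By (H2), its constant term is $q^{-(\mu,\rho_k)}$ times the coefficient of $X_\mu$ in $P_\lambda$. The top coefficient is
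\[
D_\lambda=q^{-(\lambda,\rho_k)}\prod_{\beta>0}\ \prod_{j=0}^{(\lambda,\beta^\vee)-1}\frac{1-t_\beta q_\beta^jX_{-\beta}}{1-q_\beta^jX_{-\beta}} .
\]
On difference operators $\tau_+$ is conjugation by a Gaussian, which fixes $X$ and sends $\Delta_\mu$ to $q^{-(\mu,\mu)/2}X_\mu\Delta_\mu$. Since $A_{r,1}(f)=\tau_+^r(f(Y))$, this gives
\begin{equation}\label{eq_r1}
A_{r,1}(P_\lambda)1=\sum_\mu q^{-r(\mu,\mu)/2}D_\mu X_{r\mu}.
\end{equation}

Fix a simple root $\alpha$ with fundamental weight $\omega$, and write
\[
A_{3,\pm1}(P_\omega)1=\sum_\mu b_\mu^\pm\,\theta_\mu^{\pm1/3}P_\mu .
\]

\begin{lemma}\label{lem_b}
Put $\mu_0=3\omega-\alpha$. Only $\mu=3\omega$ and weights $\mu\le\mu_0$ occur in these sums, and
\[
b^+_{\mu_0}-b^-_{\mu_0}=-\frac{q_\alpha(1-t_\alpha)}{1-q_\alpha^2t_\alpha}\,(y_1-1)(y_2-1)(y_3-1),
\]
where $y_1=(q_\alpha^2t_\alpha)^{-1/3}$, $y_2=(q_\alpha/t_\alpha)^{1/3}$ and $y_3=(q_\alpha t_\alpha^2)^{1/3}$.
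\end{lemma}
\begin{proof}
Every other weight of $V_{n\omega}$ is at most $n\omega-\alpha$. So we can write $P_{n\omega}=X_{n\omega}+\kappa_nX_{n\omega-\alpha}+\cdots$, where the omitted weights are lower. For $r=1$ and $\lambda=n\omega$, the left side of \eqref{eq_r1} is $\theta_\lambda P_\lambda$. Comparing coefficients of $X_{\lambda-\alpha}$ gives
\begin{equation}\label{eq_kappa}
\kappa_n=(1-t_\alpha)(1+q_\alpha+\dots+q_\alpha^{n-1})+q_\alpha^{n-1}t_\alpha\kappa_n .
\end{equation}
For $r=3$ and $\lambda=\omega$, the terms of \eqref{eq_r1} with $\mu\ne\omega$ only involve weights at most $3\omega-3\alpha$. Also, every root appearing in $D_\omega$ is at least $\alpha$. Hence
\[
A_{3,1}(P_\omega)1=\theta_{3\omega}^{1/3}\big(X_{3\omega}+(1-t_\alpha)X_{\mu_0}+\cdots\big),
\]
where the omitted weights are less than $\mu_0$. Since $\theta_{\mu_0}=q_\alpha^2t_\alpha\theta_{3\omega}$, we get
\[
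b^+_{\mu_0}=y_1(1-t_\alpha-\kappa_3)=-\frac{q_\alpha(1-t_\alpha)}{1-q_\alpha^2t_\alpha}\,(y_1+y_2+y_3).
\]
By (A5), $b^-_\mu$ is obtained from $b^+_\mu$ by inverting the parameters. This fixes the fraction and inverts each $y_i$. Finally, $y_1y_2y_3=1$ implies $\sum y_i-\sum y_i^{-1}=\prod(y_i-1)$.
\end{proof}

\subsection{The obstruction}
\begin{proof}[Proof of Theorem \ref{thm_ft}]
The coefficients of Reshetikhin-Turaev invariants are of finite type \cite{BL93}. So (1) implies (2) by Theorem \ref{thm_spec}, and (2) clearly implies (3).

Assume (3), and fix $\alpha$ and $\omega$ as above. For $s\equiv\pm1\pmod 3$, formula \eqref{eq_seif} and (A2) give
\[
Z(T(3,s))(P_\omega)=\theta_\omega^{-3s}\sum_\mu b_\mu^\pm\,\epsilon(P_\mu)\,\theta_\mu^{s/3}.
\]
For each sign, the right side is a Laurent series in $h$ whose coefficients are polynomials in $s$. By Lemma \ref{lem_ft}, the two series are equal.

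We have $\theta_\mu^{s/3}=e^{-hsE(\mu)/3}$, where $E(\mu)=(\mu,\mu)/2+(\mu,\rho_k)$. Such exponentials with distinct values of $E$ are linearly independent over $\C((h))$, as one sees by differentiating in $s$ and using the Vandermonde determinant. The function $E$ is strictly increasing for the dominance order on $P_+$. So by Lemma \ref{lem_b}, the value $E(\mu_0)$ occurs only for $\mu=\mu_0$.

No special binomial vanishes identically in $h$, so $\epsilon(P_{\mu_0})\neq0$ and therefore $b^+_{\mu_0}=b^-_{\mu_0}$. Since $k_\alpha>0$, the only factor in Lemma \ref{lem_b} which can vanish identically is $y_2-1$. Hence $k_\alpha=1$.
\end{proof}

\subsection{An example}
Let $\g=\mathfrak{sl}_2$, and write $P_n$ and $J_n$ for the color $n\omega$. Formulas \eqref{eq_r1} and \eqref{eq_kappa} give
\[
A_{2,1}(P_1)1=(qt)^{-1/2}\Big(P_2-\frac{q(1-t^2)}{1-qt}\Big).
\]
For any graph knot $K$, Theorem \ref{thm_inv} then computes the invariant of its $(2,2j+1)$ cable:
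\[
J_1(K_{2,2j+1})=t^j\,\frac{(1-qt^2)J_2(K)-(qt)^{j+1}(1-t)}{1-qt}.
\]
When $K$ is the unknot and $j=1$, this is $t+qt^2-qt^3$. At $t=q$ it becomes the Jones polynomial $q+q^3-q^4$ of the trefoil. For $K=K_1\#K_2$ we substitute $J_2(K)=J_2(K_1)J_2(K_2)$. If both summands are nontrivial, the cable is not an iterated torus knot. In all cases, Theorem \ref{thm_poly} shows that $J_2(K)\equiv1$ modulo $1-qt$.

\end{document}
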